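# PRODUCTS OF BLOCK TOEPLITZ OPERATORS MODULO SCHATTEN CLASSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $0<p<\infty$, when the product of two block Toeplitz operators on the Hardy space differs from a block Toeplitz operator by an element of the Schatten class $S_p$. For $p>1$ the criterion is a localized form of the compactness criterion of Gu and Zheng. For $p\le 1$ that form is false, and a several-point form replaces it. Commutators and finite sums of finite products are also covered.

## 1. Introduction

Write $D$ for the unit disk and $\sigma$ for normalized arc length on $\partial D$. Let $P$ be the orthogonal projection from $L^2(\mathbb C^n)$ to the Hardy space $H^2(\mathbb C^n)$. A bounded matrix function $F\in L^\infty_{n\times n}$ defines a block Toeplitz operator $T_Fu=P(Fu)$ and a Hankel operator $H_Fu=(I-P)(Fu)$ on $H^2(\mathbb C^n)$, and
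$$T_{FG}-T_FT_G=H_{F^*}^*H_G .$$
We put $F_+=PF$ entrywise and $F_-=F-F_+$. Values at points of $D$ are those of Poisson extensions, and $|A|^2=AA^*$ for a matrix $A$. For $z\in D$ let
$$\phi_z(w)=\frac{z-w}{1-\bar zw},\qquad k_z(w)=\frac{(1-|z|^2)^{1/2}}{1-\bar zw},\qquad d\omega_z=|k_z|^2d\sigma .$$
The singular value $s_N(X)$ is the distance from $X$ to the operators of rank less than $N$. The class $S_p$ consists of the operators with $\|X\|_p^p=\sum s_N(X)^p<\infty$.

Our subject is the size of the semi-commutator $T_{FG}-T_FT_G$. For scalar symbols its compactness was characterized by Axler, Chang and Sarason [1] and Volberg [12], and in terms of Poisson integrals by Zheng [15]. For a measurable set $E\subset\partial D$ define
$$\delta(z,E)=\Big\|\Big[\int_E|F_+^*-F_+^*(z)|^2d\omega_z\Big]^{1/2}\Big[\int_E|G_--G_-(z)|^2d\omega_z\Big]^{1/2}\Big\|,$$
and let $\delta(z)=\delta(z,\partial D)$. Gu and Zheng [7] proved that the semi-commutator is compact if and only if $\delta(z)\to0$ as $|z|\to1$. Guo and Zheng [8] then showed that a finite sum $X$ of finite products of Toeplitz operators is Toeplitz plus compact if and only if $\|X-T_{\phi_z}^*XT_{\phi_z}\|\to0$. Compact products of block Hankel and Toeplitz operators were recently treated by Gu, Li and Ma [6].

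Less is known about $S_p$. The Besov space description of Hankel operators in $S_p$, due to Peller and, for $p<1$, also to Semmes (see [10]), settles the case $G=F^*$. Estimating the two Hankel factors separately gives sufficient conditions, as in [9], but ignores cancellation between the symbols. The scalar problem was studied by Volberg and Ivanov in a note [13] that we have not been able to consult. Following Xia's theorem on compact perturbations [14], Didas, Eschmeier and Schillo [4] proved for $1\le p<\infty$ that $X$ is Toeplitz plus $S_p$ if and only if $X-T_\theta^*XT_\theta\in S_p$ for every inner function $\theta$. That test is itself an $S_p$ condition on operators. We know of no earlier necessary and sufficient condition on general matrix symbols.

We will give such a condition. Put
$$t_N=\sup\ \min_{1\le j\le N}\delta(z_j,E_j),$$
where the supremum is over points $z_1,\dots,z_N\in D$ and disjoint measurable sets $E_1,\dots,E_N\subset\partial D$. The theorem of Gu and Zheng says exactly that the semi-commutator is compact if and only if $t_N\to0$ (Proposition 14). We will show that for $1<p<\infty$,
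$$T_{FG}-T_FT_G\in S_p\iff\sum_Nt_N^p<\infty,\tag{1}$$
with equivalence of norms. The range of $p$ in (1) is sharp.

To reach every $p>0$ we use several points at once. For distinct points $Z=(z_1,\dots,z_d)$ form the block matrices
$$U_Z=\Big[\int (F_+-F_+(z_i))^*(F_+-F_+(z_j))\,k_{z_i}\overline{k_{z_j}}\,d\sigma\Big],$$
$$V_Z=\Big[\int (G_--G_-(z_i))(G_--G_-(z_j))^*\,k_{z_i}\overline{k_{z_j}}\,d\sigma\Big],\qquad W_Z=\Big[I_n\int k_{z_i}\overline{k_{z_j}}\,d\sigma\Big].$$
When $d=1$, the norm of $U_Z^{1/2}W_Z^{-1}V_Z^{1/2}$ is $\delta(z_1)$. We will show that for each $0<p<\infty$ there is an integer $M_p$, independent of $n$, such that
$$T_{FG}-T_FT_G\in S_p\iff\sum_N\ \sup_{\#Z\le M_pN}s_N\big(U_Z^{1/2}W_Z^{-1}V_Z^{1/2}\big)^p<\infty .\tag{2}$$
See Theorem 12 for both statements. Criterion (2) is less explicit than (1), since the matrices grow with $N$. Both extend to finite sums of finite products and to commutators (Theorems 9, 11 and 13).

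One might expect the simpler criterion $\delta\in L^p(d\lambda)$, where $d\lambda=(1-|z|^2)^{-2}dA$ is hyperbolic area. This condition is sufficient for $p>1$ (Corollary 15), but it is not necessary for any $p$ (Example 16).

The operator $X-T_{\phi_z}^*XT_{\phi_z}$ and the reduction of commutators to semi-commutators come from [15] and [7]. In place of the distribution function inequalities of those papers we use a partition of unity by analytic functions. Adaptive partitions as a tool for singular values go back to Birman and Solomyak [2], and counting disjoint pieces of large local norm resembles the method of Edmunds, Evans and Harris [5] for Hardy operators. The way the partition is applied is analogous to the IMS localization formula for Schrödinger operators.

Throughout, $C$ denotes absolute constants unless a dependence is indicated. We use the standard inequalities (see [11])
$$s_{j+k-1}(A+B)\le s_j(A)+s_k(B),\qquad s_{j+k-1}(AB)\le s_j(A)s_k(B),\qquad|\operatorname{tr}AB|\le\sum_ks_k(A)s_k(B).$$

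## 2. A necessary condition for Schatten class membership

In this section we bound $t_N$ by averages of singular values. We work with any bounded operator $X$ on $H^2(\mathcal E)$, where $\mathcal E$ is a separable Hilbert space, and extend $X$ by zero to $L^2(\mathcal E)$. Scalar functions act by multiplication, and $S$ is the shift. For a finite Blaschke product $\theta$ put
$$\Delta_\theta X=X-T_\theta^*XT_\theta,\qquad \Delta_z=\Delta_{\phi_z}.$$
By the Brown–Halmos characterization [3], $X$ is Toeplitz exactly when $\Delta_0X=X-S^*XS$ vanishes. In that case every $\Delta_\theta X$ vanishes. The identity
$$(I-\bar zS)^*X(I-\bar zS)-(z-S)^*X(z-S)=(1-|z|^2)\Delta_0X$$
gives
$$\Delta_zX=T_{k_z}^*(\Delta_0X)T_{k_z}.\tag{3}$$
Define the nonincreasing sequence
$$t_N(X)=\sup\ \min_{1\le j\le N}\|\chi_{E_j}(\Delta_{z_j}X)\chi_{E_j}\|,$$
again over points $z_j$ and disjoint sets $E_j$. Our first lemma extends the computation in [7, Section 2].

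**Lemma 1.** *Let $F,G\in L^\infty_{n\times n}$ and $X=T_{FG}-T_FT_G$. Then $\Delta_zX$ has rank at most $n$ and $\|\chi_E(\Delta_zX)\chi_E\|=\delta(z,E)$, so that $t_N(X)=t_N$. If $\theta$ has simple zeros $Z$, the nonzero singular values of $\Delta_\theta X$ are those of $U_Z^{1/2}W_Z^{-1}V_Z^{1/2}$.*

*Proof.* Since $H_GT_\theta=(I-P)\theta H_G$, and likewise for $F^*$, we have $\Delta_\theta X=H_{F^*}^*\Pi H_G$, where $\Pi$ is the projection onto $\bar\theta H^2(\mathbb C^n)\ominus H^2(\mathbb C^n)$. Put
$$e_z(w)=\overline{wk_z(w)}=\frac{(1-|z|^2)^{1/2}}{w-z}.$$
The range of $\Pi$ is the range of $\Lambda:(c_1,\dots,c_d)\mapsto\sum e_{z_j}c_j$, where $c_j\in\mathbb C^n$. As $\Lambda^*\Lambda=W_Z$, we get $\Pi=\Lambda W_Z^{-1}\Lambda^*$. For $c\in\mathbb C^n$,
$$A_zc:=H_{F^*}^*(e_zc)=e_z(F_+-F_+(z))c,\qquad B_zc:=H_G^*(e_zc)=e_z(G_--G_-(z))^*c .$$
Thus $\Delta_\theta X=AW_Z^{-1}B^*$, where $A=[A_{z_1}\cdots A_{z_d}]$ and $B=[B_{z_1}\cdots B_{z_d}]$ satisfy $A^*A=U_Z$ and $B^*B=V_Z$. The polar decompositions of $A$ and $B$ give the last assertion.

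For $d=1$ we have $\Delta_zX=A_zB_z^*$. The polar decompositions of $\chi_EA_z$ and $\chi_EB_z$ give the formula for $\delta(z,E)$. ∎

**Lemma 2.** *For $u\in H^2(\mathcal E)$,*
$$\int\sup_{z\in D}\|(T_{\phi_z}^*u)(w)\|^2d\sigma(w)\le C\|u\|_{L^2}^2 .$$

*Proof.* We have
$$(T_{\phi_z}^*u)(w)=\overline{\phi_z(w)}\Big(u(w)-\frac{1-|z|^2}{1-\bar zw}\,u(z)\Big).$$
Put $r=|w-z|\ge1-|z|$. The second term in the bracket has norm at most
$$\int\frac{(1-|z|^2)^2}{r|\zeta-z|^2}\,\|u(\zeta)\|\,d\sigma(\zeta).$$
The kernel is always at most $4/r$, and it is at most $16r/|\zeta-w|^2$ when $|\zeta-w|\ge2r$. So the integral is bounded by a constant times the Hardy–Littlewood maximal function of $\|u(\cdot)\|$ at $w$. The maximal theorem finishes the proof. ∎

**Theorem 3.** *If $X=T+Y$ with $T$ Toeplitz and $Y$ compact, then*
$$t_N(X)\le\frac CN\sum_{k=1}^Ns_k(Y).$$

*Proof.* Let $f_j,g_j$ be unit vectors of $L^2(\mathcal E)$ supported on the disjoint sets $E_j$, $1\le j\le N$. Since $\Delta_zX=\Delta_zY$,
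$$\sum_j|\langle(\Delta_{z_j}X)f_j,g_j\rangle|\le\sum_j|\langle Yf_j,g_j\rangle|+\sum_j|\langle Y\phi_{z_j}Pf_j,\phi_{z_j}Pg_j\rangle|.$$
The first sum on the right is at most $\sum_{k\le N}s_k(Y)$, because both systems are orthonormal. By Lemma 2, for $u\in H^2(\mathcal E)$,
$$\sum_j|\langle u,\phi_{z_j}Pf_j\rangle|^2\le\sum_j\int_{E_j}\|T_{\phi_{z_j}}^*u\|^2d\sigma\le C\|u\|_{L^2}^2 .$$
Hence the maps $\Phi,\Psi:\mathbb C^N\to H^2(\mathcal E)$ with columns $\phi_{z_j}Pf_j$ and $\phi_{z_j}Pg_j$ have norm at most $C$. The second sum is at most $\|\Psi^*Y\Phi\|_1\le C\sum_{k\le N}s_k(Y)$. Now take the supremum over $f_j,g_j$ and bound the minimum by the average. ∎

## 3. An analytic partition of unity

Here we construct the partition on which both sufficiency proofs rest. We first split a measure into three parts, using a single Möbius map. For a polynomial $q$, let $\|q\|$ be the sum of the moduli of its coefficients. Put $\rho=3/4$.

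**Lemma 4.** *Let $\nu$ be an absolutely continuous probability measure on $\partial D$, and let $0<\epsilon\le1/12$. There are a point $z\in D$, analytic polynomials $a_1,a_2,a_3$, and a polynomial $q$ in two variables with $\|q\|\le C\epsilon^{-8}$, such that*
$$1-\sum_{j=1}^3\overline{a_j(x)}a_j(y)=(1-\bar xy)\,q(\bar x,y)\qquad(x,y\in\mathbb C)\tag{4}$$
*and*
$$\max_j\int|a_j\circ\phi_z|\,d\nu\le\rho,\qquad\sum_j\int|a_j\circ\phi_z|\,d\nu\le1+\epsilon.\tag{5}$$

*Proof.* Choose three points that divide the circle into arcs of $\nu$-measure $1/3$. Some automorphism of $D$, and hence some $\phi_z$, maps them to the vertices of an equilateral triangle. Let $\nu'$ be the image of $\nu$ under $\phi_z$. An arc of length $2\pi/3$ is covered by two of the three image arcs, so its $\nu'$-measure is at most $2/3$.

Let $\chi_1,\chi_2,\chi_3$ be the indicators of a partition of the circle into equal arcs. Their Fejér means of order $d$ are nonnegative and add up to $1$. By the Fejér–Riesz theorem these means equal $|b_j|^2$ for analytic polynomials $b_j$ of degree at most $d$. Since $|\hat\chi_j(k)|\le1/|k|$, Parseval's identity gives $\||b_j|^2-\chi_j\|_{L^2}^2\le C/d$. Put $e=\sum_j\big||b_j|-\chi_j\big|$. Then
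$$\int e\,d\sigma\le\sum_j\int\big||b_j|^2-\chi_j\big|^{1/2}d\sigma\le Cd^{-1/4}\le\epsilon$$
for a suitable $d\le C\epsilon^{-4}$. By Fubini's theorem there is $\zeta\in\partial D$ with $\int e(\zeta w)\,d\nu'(w)\le\epsilon$. The polynomials $a_j(w)=b_j(\zeta w)$ satisfy (5), because $2/3+\epsilon\le\rho$.

Write the left side of (4) as $\sum_{k,l=0}^dc_{kl}\bar x^ky^l$. It vanishes for $x=y\in\partial D$, so the coefficients on each diagonal $l-k=\text{const}$ add up to zero. With $r=\min(k,l)$, it therefore equals
$$\sum_{k,l}c_{kl}\,\bar x^{k-r}y^{l-r}\big((\bar xy)^r-1\big).$$
Division by $1-\bar xy$ gives a polynomial $q$ with $\|q\|\le d\sum|c_{kl}|$. Finally $\sum|c_{kl}|\le1+\sum_j\|a_j\|^2\le d+2$, since $\sum_j\|a_j\|_{L^2}^2=1$. ∎

Next we iterate the splitting. We write $(v\otimes u)f=\langle f,u\rangle v$. Families of functions may contain repetitions.

**Proposition 5.** *Let $u_1,\dots,u_K$ and $v_1,\dots,v_K$ be orthonormal systems in $H^2(\mathcal E)$, let $R(x,y)=\sum_kv_k(x)\otimes u_k(y)$, and let $0<\eta<1$. There are finite families $\mathcal G,\mathcal H_1,\dots,\mathcal H_J$ of scalar rational functions in $H^\infty$, and a point $z_h\in D$ for each member $h$ of each $\mathcal H_i$, with the following properties. Here $m(x,y)=\sum_{g\in\mathcal G}g(x)\overline{g(y)}$, and $C_0$ is an absolute constant.*

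*(a) On $\partial D$ we have $\sum_{\mathcal G}|g|^2=1$ and $\sum_{\mathcal H_i}|h|^2\le1$. Also $\#\mathcal H_i\le4\rho^iK/\eta$.*

*(b) $\displaystyle\iint|m(x,y)|\,\|R(x,y)\|_2^2\,d\sigma(x)d\sigma(y)\le2\eta K$.*

*(c) For every bounded operator $X$,*
$$\Big\|X-\sum_{g\in\mathcal G}T_g^*XT_g\Big\|_1\le C_0\sum_ii^{16}\sum_{h\in\mathcal H_i}\|T_h^*(\Delta_{z_h}X)T_h\|_1 .$$

*(d) For $x,y\in\partial D$,*
$$|1-m(x,y)|\le C_0\sum_ii^{16}\max_{h\in\mathcal H_i}|\phi_{z_h}(x)-\phi_{z_h}(y)| .$$

*Proof.* Put $\alpha(x)=\sum\|v_k(x)\|^2$ and $\gamma(x)=\sum\|u_k(x)\|^2$. Let $\mu$ be the probability measure $(\alpha+\gamma)\,d\sigma/2K$, and write $[h]=\int|h|\,d\mu$. Let $J$ be the least integer with $\rho^J\le\eta/K$, and put $\epsilon_i=1/(12i^2)$.

We construct families $\mathcal G_J=\{1\},\mathcal G_{J-1},\dots,\mathcal G_0$ such that
$$\sum_{\mathcal G_i}|h|^2=1\text{ on }\partial D,\qquad\max_{\mathcal G_i}\,[h]\le\rho^{J-i},\qquad\sum_{\mathcal G_i}[h]\le\prod_{l>i}(1+\epsilon_l)\le2 .$$
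Given $\mathcal G_i$ with $i\ge1$, let $\mathcal H_i$ consist of its members with $[h]>\rho^{J-i+1}$. Then
$$\#\mathcal H_i\le2\rho^{i-1-J}\le4\rho^iK/\eta .$$
For $h\in\mathcal H_i$ apply Lemma 4 to $|h|\,d\mu/[h]$ and $\epsilon_i$. Call the resulting point $z_h$, and replace $h$ by the three functions $h\cdot(a_j\circ\phi_{z_h})$. Keep the other members of $\mathcal G_i$. By (4) and (5), the new family $\mathcal G_{i-1}$ has the required properties. With $\mathcal G=\mathcal G_0$ we have (a).

Since $\|R(x,y)\|_2^2\le\alpha(x)\gamma(y)$, the integral in (b) is at most
$$\sum_g\int|g|\alpha\,d\sigma\int|g|\gamma\,d\sigma\le K^2\sum_g[g]^2\le2K^2\rho^J\le2\eta K .$$

For $h\in\mathcal H_i$ the polynomial $q=\sum q_{kl}x^ky^l$ of Lemma 4 has $\|q\|\le C_0i^{16}$. Put $\phi=\phi_{z_h}$. Because (4) is a polynomial identity, we may replace each $\bar x^ky^l$ in it by $T_\phi^{*k}T_h^*XT_hT_\phi^l$. This gives
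$$T_h^*XT_h-\sum_jT_{h(a_j\circ\phi)}^*XT_{h(a_j\circ\phi)}=\sum_{k,l}q_{kl}\,T_\phi^{*k}\,T_h^*(\Delta_{z_h}X)T_h\,T_\phi^l .$$
Summed over all $i$ and $h$, the left sides telescope to $X-\sum_gT_g^*XT_g$. This proves (c).

The same telescoping for functions gives
$$|1-m(x,y)|\le C_0\sum_ii^{16}\sum_{h\in\mathcal H_i}|h(x)||h(y)|\,|\phi_{z_h}(x)-\phi_{z_h}(y)| .$$
Now (d) follows from (a) and the Cauchy–Schwarz inequality. ∎

## 4. A singular value inequality

In this section we turn Proposition 5 into an upper bound for singular values. For a nonincreasing sequence $b=(b_k)$ of nonnegative numbers and real $x>0$, write $\Sigma_b(x)=\sum_{k\le x}b_k$. We say that $b$ *controls* $X$ if
$$\sum_{j=1}^N\|T_{h_j}^*(\Delta_{z_j}X)T_{h_j}\|_1\le\Sigma_b(N)$$
for all $N$, all $z_j\in D$, and all scalar $h_j\in H^\infty$ with $\sum|h_j|^2\le1$.

**Theorem 6.** *Let $X$ be compact, with singular values $s=(s_k)$, and let $b$ control $X$. For all integers $K\ge1$ and $L\ge2$,*
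$$\Sigma_s(K)\le\Sigma_s(K/L)+\frac3L\,\Sigma_s(LK)+C_0\sum_{i\ge1}i^{16}\,\Sigma_b(4L^3\rho^iK).\tag{6}$$

*Proof.* Choose orthonormal systems with $Xv_k=s_ku_k$ for $k\le K$, and put $R=\sum_{k\le K}v_k\otimes u_k$. Then $\|R\|=1$ and $\operatorname{tr}RX=\Sigma_s(K)$. Apply Proposition 5 with $\eta=L^{-3}$, and set
$$R'=\sum_gT_gRT_g^*=\sum_{g,k}gv_k\otimes gu_k .$$
Then $\operatorname{tr}RX-\operatorname{tr}R'X=\operatorname{tr}R(X-\sum_gT_g^*XT_g)$. By (a) and (c), the modulus of this number is at most the last term of (6).

Since $\sum|g|^2=1$, the Cauchy–Schwarz inequality gives $\|R'\|\le1$, $\|R'\|_1\le K$ and $|m|\le1$. The integral kernel of $R'$ is $m(x,y)R(x,y)$, so (b) gives $\|R'\|_2^2\le2K/L^3$. Hence $s_k(R')\le2/L$ for $k>K/L$. Splitting the sum below at $K/L$ and at $LK$, we get
$$|\operatorname{tr}R'X|\le\sum_ks_k(R')s_k\le\Sigma_s(K/L)+\frac2L\Sigma_s(LK)+Ks_{LK}.$$
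Finally $Ks_{LK}\le\Sigma_s(LK)/L$. ∎

We will absorb the first two terms on the right of (6) into the left side. This requires finite norms at the outset, which the following truncation supplies.

**Lemma 7.** *Let $X$ be bounded with $\Delta_0X$ compact, and put*
$$X_l=X-S^{*l}XS^l=\sum_{k=0}^{l-1}S^{*k}(\Delta_0X)S^k .$$
*Then*
$$\Delta_\theta X_l=\Delta_\theta X-S^{*l}(\Delta_\theta X)S^l.\tag{7}$$
*A subsequence of $(X_l)$ converges weakly to an operator $Y$ such that $X-Y$ is Toeplitz. Along this subsequence, $s_k(Y)\le\liminf s_k(X_l)$ for every $k$.*

*Proof.* Formula (7) holds because $T_\theta$ commutes with $S$. Since $\|X_l\|\le2\|X\|$, a subsequence has a weak operator limit $Y$. By (7) and compactness, $\Delta_0X_l\to\Delta_0X$ strongly. Hence $\Delta_0(X-Y)=0$. For a finite rank projection $Q$ we have $QX_lQ\to QYQ$ in norm along the subsequence, and $s_k(Y)=\sup_Qs_k(QYQ)$. This gives the last assertion. ∎

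A compact Toeplitz operator $T$ is zero, since $T=S^{*l}TS^l\to0$ strongly. So a decomposition into a Toeplitz part and a compact part is unique.

**Theorem 8.** *Let $b$ control the bounded operator $X$.*

*(1) If $b\in\ell^p$ with $1<p<\infty$, then $X=T+Y$ with $T$ Toeplitz and $\|Y\|_p\le C_p\|b\|_p$.*

*(2) If $b_k\le k^{-\alpha}$ with $0<\alpha<1$, then $X=T+Y$ with $T$ Toeplitz and $s_k(Y)\le C_\alpha k^{-\alpha}$.*

*Proof.* (1) Put $p'=p/(p-1)$. For every nonincreasing sequence $c\ge0$ and every $\kappa>0$,
$$\Big(\sum_{K\ge1}\big(\Sigma_c(\kappa K)/K\big)^p\Big)^{1/p}\le p'\kappa^{1-1/p}\|c\|_p.\tag{8}$$
Indeed, $f(x)=\int_0^xc_{\lceil t\rceil}dt$ dominates $\Sigma_c(x)$, and $f(x)/x$ is nonincreasing. So the sum is at most
$$\int_0^\infty\big(f(\kappa x)/x\big)^pdx=\kappa^{p-1}\int_0^\infty\big(f(x)/x\big)^pdx,$$
and Hardy's inequality applies.

Suppose first that $X$ is trace class. Divide (6) by $K$, use $s_K\le\Sigma_s(K)/K$, and take $\ell^p$ norms. By (8),
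$$\|X\|_p\le p'\big(L^{1/p-1}+3L^{-1/p}\big)\|X\|_p+C_0p'\sum_ii^{16}(4L^3\rho^i)^{1-1/p}\,\|b\|_p .$$
The series converges. Choosing $L$ so that the first coefficient is at most $1/2$, we get $\|X\|_p\le C_p\|b\|_p$.

In general $\|\Delta_0X\|_1\le b_1$, so each $X_l$ is trace class. By (7), $2b$ controls $X_l$. The case just proved, Lemma 7 and Fatou's lemma give (1).

(2) Again let $X$ be trace class first, so that $A=\sup k^\alpha s_k$ is finite. We have $\Sigma_s(x)\le Ax^{1-\alpha}/(1-\alpha)$ and $\Sigma_b(x)\le x^{1-\alpha}/(1-\alpha)$. Multiplying (6) by $K^{\alpha-1}$ gives
$$(1-\alpha)A\le(L^{\alpha-1}+3L^{-\alpha})A+C_0\sum_ii^{16}(4L^3\rho^i)^{1-\alpha}.$$
A large $L$ yields $A\le C_\alpha$. The general case follows from Lemma 7 as before. ∎

## 5. Schatten class finite sum of products

We can now reverse Theorem 3 whenever $\Delta_0X$ has finite rank. This covers every finite sum of finite products of block Toeplitz operators on $H^2(\mathbb C^n)$. Indeed, $\Delta_0X=S^*(SX-XS)$, and each $ST_F-T_FS$ has rank at most $n$.

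**Theorem 9.** *Let $X$ be bounded with $\operatorname{rank}\Delta_0X\le r<\infty$, and let $1<p<\infty$. The following are equivalent.*

*(1) $X=T+Y$ with $T$ Toeplitz and $Y\in S_p$.*

*(2) The sequence $t(X)=(t_N(X))$ belongs to $\ell^p$.*

*In that case $C_p^{-1}\|t(X)\|_p\le\|Y\|_p\le C_p\,r\,\|t(X)\|_p$.*

*Proof.* (1)⟹(2). This implication and the lower bound follow from Theorem 3 and Hardy's inequality.

(2)⟹(1). By Theorem 8 it is enough to show that $r\,t(X)$ controls $X$. Fix $z_j$ and $h_j$ for $j\le N$, with $\sum|h_j|^2\le1$. By (3) we can write $\Delta_{z_j}X=A_jB_j^*$ with $A_j,B_j:\mathbb C^r\to H^2(\mathcal E)$. For a function $0\le\psi\le1$,
$$\|\psi^{1/2}(\Delta_{z_j}X)\psi^{1/2}\|=\|(A_j^*\psi A_j)^{1/2}(B_j^*\psi B_j)^{1/2}\|.$$
The right side involves only $r\times r$ matrices, so it is weak-star continuous in $\psi$.

Divide the circle into $l$ equal arcs. In each such arc $I$ choose disjoint subarcs $I_1,\dots,I_N$ with $\sigma(I_j)=\int_I|h_j|^2d\sigma$. Let $E_j^l$ be the union of the $I_j$ over all $I$. These $N$ sets are disjoint, and $\chi_{E_j^l}\to|h_j|^2$ weak-star as $l\to\infty$. Therefore
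$$\sum_j\|T_{h_j}^*(\Delta_{z_j}X)T_{h_j}\|_1\le r\sum_j\big\||h_j|(\Delta_{z_j}X)|h_j|\big\|=r\lim_{l\to\infty}\sum_j\|\chi_{E_j^l}(\Delta_{z_j}X)\chi_{E_j^l}\|.$$
The $k$-th largest term of the last sum is at most $t_k(X)$, by definition. So the sum is at most $\sum_{k\le N}t_k(X)$. ∎

The same approximation with $|h_j|^2=1/N$ and $z_j=0$ shows that $t_N(X)\ge\|\Delta_0X\|/N$. Hence Theorem 9 fails for every $p\le1$, even for the rank one semi-commutator $I-SS^*$.

## 6. A criterion for all exponents

In this section we treat every $p>0$, with no assumption on the rank of $\Delta_0X$. The main point is that a Blaschke product of degree $O(K)$ can move most of a given $K$-dimensional subspace almost orthogonally off itself.

**Lemma 10.** *Let $Q$ be an orthogonal projection of rank $K$ on $H^2(\mathcal E)$, and let $0<\eta<1$. There is a Blaschke product $\theta$ of degree at most $C_1K/\eta^2$ with $\|QT_\theta Q\|_2^2\le5\eta K$. Here $C_1$ is an absolute constant.*

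*Proof.* Apply Proposition 5 with $u_k=v_k$ an orthonormal basis of the range of $Q$. Put $\ell_i=\lceil8C_0i^{18}/\eta\rceil$. For $h\in\mathcal H_i$ let $n_h$ be uniformly distributed on $\{0,\dots,\ell_i-1\}$, all these variables being independent. Set
$$\theta=\prod_i\prod_{h\in\mathcal H_i}\phi_{z_h}^{n_h}.$$
By (a), $\deg\theta\le32C_0K\eta^{-2}\sum_i\rho^ii^{18}\le C_1K/\eta^2$.

Suppose $|m(x,y)|\le1/2$. By (d) and $\sum i^{-2}<2$, there are $i$ and $h\in\mathcal H_i$ such that $\zeta=\phi_{z_h}(x)\overline{\phi_{z_h}(y)}$ satisfies $|1-\zeta|\ge1/(4C_0i^{18})$. By independence,
$$\big|\mathbb E\,\theta(x)\overline{\theta(y)}\big|\le|\mathbb E\,\zeta^{n_h}|\le\frac2{\ell_i|1-\zeta|}\le\eta .$$
Thus $|\mathbb E\,\theta(x)\overline{\theta(y)}|\le\eta+2|m(x,y)|$ for all $x,y\in\partial D$. Now
$$\|QT_\theta Q\|_2^2=\sum_{j,k}|\langle\theta v_j,v_k\rangle|^2=\iint\theta(x)\overline{\theta(y)}\,\|R(x,y)\|_2^2\,d\sigma(x)d\sigma(y),$$
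and $\iint\|R(x,y)\|_2^2\,d\sigma\,d\sigma=K$. By (b), the expectation of $\|QT_\theta Q\|_2^2$ is at most $5\eta K$. Some choice of the $n_h$ therefore works. ∎

For a positive integer $M$ define
$$\beta_N^M(X)=\sup\{s_N(\Delta_\theta X):\deg\theta\le MN\}.$$

**Theorem 11.** *For each $0<p<\infty$ there is an integer $M=M_p$ such that the following are equivalent for every bounded operator $X$ on $H^2(\mathcal E)$.*

*(1) $X=T+Y$ with $T$ Toeplitz and $Y\in S_p$.*

*(2) $\sum_N\beta_N^M(X)^p<\infty$.*

*The sum is comparable to $\|Y\|_p^p$, with constants depending only on $p$.*

*Proof.* (1)⟹(2). For every $\theta$ we have $s_{2N}(\Delta_\theta X)\le s_{2N-1}(\Delta_\theta Y)\le2s_N(Y)$. So the sum is at most $2^{p+1}\|Y\|_p^p$.

(2)⟹(1). Suppose first that $X\in S_p$. Choose an integer $L\ge3$, and then $\eta\in(0,1)$, so that
$$3^{p+1}\big((5\eta L)^{p/2}+1/L\big)\le1/2 .$$
Put $M_0=\lceil C_1L/\eta^2\rceil$. Given $N$, let $Q$ project onto the span of the first $LN$ right singular vectors of $X$. Take $\theta$ from Lemma 10. Then $\deg\theta\le M_0N$ and $s_N(QT_\theta Q)\le(5\eta L)^{1/2}$. We have
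$$XQ=(\Delta_\theta X)Q+T_\theta^*X\,(QT_\theta Q)+T_\theta^*X(I-Q)T_\theta Q .$$
Since $s_{3N-2}(XQ)=s_{3N-2}(X)$ and $\|X(I-Q)\|\le s_{LN}(X)$, it follows that
$$s_{3N-2}(X)\le\beta_N^{M_0}(X)+(5\eta L)^{1/2}s_N(X)+s_{LN}(X).$$
Raise this to the power $p$ and sum over $N$. Using $\sum_Ns_{LN}(X)^p\le\|X\|_p^p/L$, we obtain
$$\|X\|_p^p\le3\sum_Ns_{3N-2}(X)^p\le3^{p+1}\sum_N\beta_N^{M_0}(X)^p+\tfrac12\|X\|_p^p.\tag{9}$$

Now let $X$ be bounded and satisfy (2) with $M=2M_0$. Since $s_N(\Delta_0X)\le\beta_N^M(X)$, the operators $\Delta_0X$ and $X_l$ belong to $S_p$. By (7), both $\beta_{2N-1}^{M_0}(X_l)$ and $\beta_{2N}^{M_0}(X_l)$ are at most $2\beta_N^M(X)$. Hence (9) gives $\|X_l\|_p^p\le C_p\sum_N\beta_N^M(X)^p$ for all $l$. Lemma 7 and Fatou's lemma complete the proof. ∎

## 7. Schatten class semi-commutator or commutator

We return to two symbols $F,G\in L^\infty_{n\times n}$ and combine the results above. Throughout this section $X=T_{FG}-T_FT_G$.

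**Theorem 12.** *Let $0<p<\infty$. The following are equivalent.*

*(1) $T_FT_G$ is the sum of a block Toeplitz operator and an operator in $S_p$.*

*(2) $X\in S_p$.*

*(3) $\sum_N\sup_{\#Z\le M_pN}s_N(U_Z^{1/2}W_Z^{-1}V_Z^{1/2})^p<\infty$.*

*If $p>1$, they are also equivalent to*

*(4) $\sum_Nt_N^p<\infty$.*

*The sum in (3) is comparable to $\|X\|_p^p$ with constants depending only on $p$. For $p>1$ we have $C_p^{-1}\|t\|_p\le\|X\|_p\le C_p\,n\,\|t\|_p$.*

*Proof.* Suppose $X=T+Y$ with $T$ Toeplitz and $Y$ compact. Since $H_GS^l\to0$ strongly, $T=S^{*l}(X-Y)S^l\to0$ strongly. Thus $X=Y$, which shows that (1) and (2) are equivalent.

Every finite Blaschke product is a uniform limit of Blaschke products of the same degree with simple zeros. So by Lemma 1 the supremum in (3) equals $\beta_N^{M_p}(X)^p$. The remaining assertions follow from Theorem 11, Theorem 9 and Lemma 1. ∎

For commutators we use the device of [7]. Let
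$$\tilde F=\begin{bmatrix}F&-G\\0&0\end{bmatrix},\qquad\tilde G=\begin{bmatrix}G&0\\F&0\end{bmatrix}.$$

**Theorem 13.** *Let $0<p<\infty$. Then $T_FT_G-T_GT_F\in S_p$ if and only if $FG=GF$ and the pair $\tilde F,\tilde G$ satisfies condition (3) of Theorem 12. For $p>1$, condition (4) may be used instead.*

*Proof.* We have $T_{\tilde F}T_{\tilde G}=(T_FT_G-T_GT_F)\oplus0$ and $\tilde F\tilde G=(FG-GF)\oplus0$. If the commutator is in $S_p$, Theorem 12 shows that $T_{\tilde F\tilde G}-T_{\tilde F}T_{\tilde G}\in S_p$. Then $T_{\tilde F\tilde G}$ is compact, so $FG=GF$. The converse is immediate from Theorem 12. ∎

The choice $G=F^*$ describes the block Toeplitz operators that are normal modulo $S_p$. Next we check that the compactness theorem of [7] is the limiting case of condition (4).

**Proposition 14.** $\displaystyle\lim_{N\to\infty}t_N=\limsup_{|z|\to1}\delta(z)$.

*Proof.* Constants in this proof may depend on $F$ and $G$. For $|z|\le r<1$,
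$$\delta(z,E)\le\|\chi_EA_z\|\,\|\chi_EB_z\|\le C_r\int_E(1+\|F_+\|^2+\|G_-\|^2)\,d\sigma .$$
Hence $t_N\le\max\{C_r'/N,\ \sup_{|z|>r}\delta(z)\}$, which gives one inequality.

For the other, choose $|z_j|\to1$ along which $\delta(z_j)$ tends to the upper limit. Let $I_j$ be the arc of length $(1-|z_j|)^{1/2}$ centered at $z_j/|z_j|$, so that $\omega_{z_j}(I_j)\to1$. After passing to a subsequence, $\omega_{z_j}(\bigcup_{k>j}I_k)\to0$. The sets $E_j=I_j\setminus\bigcup_{k>j}I_k$ are then disjoint, and $\omega_{z_j}(E_j)\to1$.

The boundedness of $P$ on $L^4$, applied to $F\circ\phi_z$, gives $\int\|F_+-F_+(z)\|^4d\omega_z\le C$. So $\|\chi_EA_z\|\le C\omega_z(E)^{1/4}$ for every $E$, and the same holds for $B_z$. Applying this to the complements of the $E_j$, we get $\delta(z_j)-\delta(z_j,E_j)\to0$. Thus every $t_N$ is at least the upper limit. ∎

We also obtain sufficient conditions that involve only the function $\delta(z)$.

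**Corollary 15.** *For $1<p<\infty$,*
$$\|T_{FG}-T_FT_G\|_p\le C_p\,n\Big(\int_D\delta(z)^p\,d\lambda(z)\Big)^{1/p}.$$
*If $\delta(z)=O((1-|z|)^\alpha)$ with $0<\alpha<1$, then $s_N(T_{FG}-T_FT_G)=O(N^{-\alpha})$.*

*Proof.* Let $\{\zeta_k\}$ be a maximal $\frac12$-separated set for the metric $|\phi_z(\zeta)|$. If $|\phi_z(\zeta)|\le1/2$, then $c=k_z/k_\zeta$ satisfies $1/3\le|c|^2\le3$, and (3) gives $\Delta_zX=T_c^*(\Delta_\zeta X)T_c$. In particular $\delta(z)\le3\delta(\zeta)$, and symmetrically. Therefore $\sum_k\delta(\zeta_k)^p\le C_p\int\delta^pd\lambda$.

For a trace class operator $Y$ and $f_j\in H^\infty$,
$$\sum_j\|T_{f_j}^*YT_{f_j}\|_1\le\Big\|\sum_j|f_j|^2\Big\|_\infty\|Y\|_1 .$$
This follows from the Cauchy–Schwarz inequality when $Y$ has rank one, and then from the Schmidt expansion.

Given $z_1,\dots,z_N$ and $h_j$ with $\sum|h_j|^2\le1$, assign each $z_j$ to some $\zeta_k$ within distance $1/2$. Apply the last inequality with $f_j=h_jk_{z_j}/k_{\zeta_k}$. It shows that the indices assigned to $\zeta_k$ contribute at most $3\|\Delta_{\zeta_k}X\|_1\le3n\delta(\zeta_k)$ to $\sum_j\|T_{h_j}^*(\Delta_{z_j}X)T_{h_j}\|_1$. At most $N$ of the points $\zeta_k$ are used. So the nonincreasing rearrangement $b$ of $(3n\delta(\zeta_k))$ controls $X$, and Theorem 8(1) gives the first assertion.

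There are $O(1/t)$ points $\zeta_k$ with $1-|\zeta_k|\ge t$. Under the second hypothesis we thus have $b_k=O(k^{-\alpha})$, and Theorem 8(2) applies. ∎

Finally we show that the integral cannot replace the sums in Theorem 12, even for scalar symbols.

**Example 16.** *For each $0<p<\infty$ there are Blaschke products $\theta_1,\theta_2$ such that, with $F=\theta_1$ and $G=\bar\theta_2$, we have $X\in S_p$ and $\int\delta^pd\lambda=\infty$.*

*Proof.* Use the hyperbolic distance $\operatorname{dist}(z,\zeta)=\operatorname{artanh}|\phi_z(\zeta)|$. Then
$$|\langle e_z,e_\zeta\rangle|=(1-|\phi_z(\zeta)|^2)^{1/2}=1/\cosh\operatorname{dist}(z,\zeta).$$
For $j\ge3$ define $d_j>0$ by $e^{-pd_j}=1/(j\log^2j)$. Choose intervals $[x_j,y_j]\subset(0,1)$ of hyperbolic length $d_j$, with the $i$-th and $j$-th at distance at least $2(i+j)$ when $i\ne j$. Let $\theta_1$ and $\theta_2$ be the Blaschke products with zeros $(x_j)$ and $(y_j)$.

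Let $\Lambda_1,\Lambda_2:\ell^2\to L^2$ have columns $e_{x_j}$ and $e_{y_j}$. The off-diagonal entries of $\Lambda_1^*\Lambda_1$, $\Lambda_2^*\Lambda_2$ and $\Lambda_1^*\Lambda_2$ have modulus at most $2e^{-2(i+j)}$. So the first two operators are bounded and invertible. The third belongs to $S_p$, since its diagonal entries have modulus at most $2e^{-d_j}$. It follows that the projections $\Pi_i=\Lambda_i(\Lambda_i^*\Lambda_i)^{-1}\Lambda_i^*$ onto $\bar\theta_iH^2\ominus H^2$ satisfy $\Pi_1\Pi_2\in S_p$. Hence
$$X=H_{\bar\theta_1}^*\Pi_1\Pi_2H_{\bar\theta_2}\in S_p .$$

On the other hand, $\delta(z)^2=(1-|\theta_1(z)|^2)(1-|\theta_2(z)|^2)$. For $z$ within distance $1$ of $[x_j,y_j]$, this gives
$$\delta(z)\ge\frac1{\cosh\operatorname{dist}(z,x_j)\,\cosh\operatorname{dist}(z,y_j)}\ge e^{-d_j-2}.$$
These neighborhoods are disjoint, and the $j$-th has $\lambda$-measure at least $d_j/C$. Since $d_j\ge p^{-1}\log j$,
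$$\int_D\delta^pd\lambda\ge C_p^{-1}\sum_{j\ge3}\frac1{j\log j}=\infty .\qquad∎$$
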